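# Uniform Diophantine approximation in several integer bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an integer $b\ge 2$, let $\hat v_b(\xi)$ be the exponent of uniform approximation of an irrational number $\xi$ by fractions whose denominator is a power of $b$. For any family of pairwise coprime bases, we determine the joint spectrum of these exponents and the Hausdorff dimension of every joint level set. For instance, the pair $(\hat v_2,\hat v_3)$ takes exactly the values allowed by $\sqrt{\hat v_2}+\sqrt{\hat v_3}\le 1$. We deduce this from a variational principle which describes, in all integer bases at once, the possible positions of the long blocks of zeros of a real number. Its arithmetic input is an extension of Liouville's inequality to any number of approximations.

## 1. Introduction and results

We write $\|\cdot\|$ for the distance to $\mathbb Z$ and $\dim$ for the Hausdorff dimension. The letter $\xi$ denotes an irrational real number. According to a principle of Furstenberg [9], the expansions of $\xi$ in two multiplicatively independent bases should have no structure in common. The simplest structure that a $b$-ary expansion can display is a long block of digits $0$ or $b-1$, that is, a small value of $\|b^n\xi\|$. Such blocks are measured by two exponents, introduced by Amou and Bugeaud [1] and by Bugeaud and Liao [4], respectively.

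**Definition 1.1.** For an integer $b\ge2$, set
$$
v_b(\xi)=\limsup_{n\to\infty}\frac{-\log\|b^n\xi\|}{n\log b},\qquad
\hat v_b(\xi)=\liminf_{N\to\infty}\ \max_{1\le n\le N}\frac{-\log\|b^n\xi\|}{N\log b}.
$$

For one base, the metric theory of the uniform exponent was settled in [4].

**Theorem BL.** *The exponent $\hat v_b$ takes its values in $[0,1]$ and, for $w$ in $[0,1]$,*
$$
\dim\{\xi:\hat v_b(\xi)\ge w\}=\dim\{\xi:\hat v_b(\xi)=w\}=\Bigl(\frac{1-w}{1+w}\Bigr)^2 .
$$

There are analogues for $\beta$-expansions [4], for continued fractions [15] and for restricted powers of $b$ [16]. Each concerns a single expansion.

For two multiplicatively independent bases, Bugeaud [2] and Bugeaud and Kim [3] showed that the two expansions of $\xi$ cannot both be very simple. Shmerkin [14] and Wu [17] proved that closed sets $A$ and $B$, invariant under the respective multiplications, satisfy
$$\dim (A\cap B)\le\max\{0,\dim A+\dim B-1\}.$$
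This does not apply to the sets in Theorem BL, which are dense, and it does not decide whether an intersection is empty.

By Baire's theorem, the exponents $v_b(\xi)$ can all be infinite. In contrast, the uniform exponents in coprime bases are tied by one inequality, and by nothing else.

**Theorem 1.2.** *Let $b_1,b_2,\dots$ be a finite or infinite sequence of pairwise coprime integers greater than $1$, and let $\mathbf w=(w_1,w_2,\dots)$ be non-negative real numbers. There exists $\xi$ with $\hat v_{b_i}(\xi)=w_i$ for every $i$ if, and only if,*
$$
\inf_{\theta\ge1}\ \frac1\theta\prod_i(1+\theta w_i)\le 1. \tag{1.1}
$$

In particular, every irrational number satisfies
$$
\sqrt{\hat v_2(\xi)}+\sqrt{\hat v_3(\xi)}\le1\qquad\text{and}\qquad\sum_{p\ \mathrm{prime}}\hat v_p(\xi)\le 1,
$$
and the first inequality describes the whole spectrum of $(\hat v_2,\hat v_3)$.

We also obtain the dimension of every level set. Write $x^+=\max\{x,0\}$ and, for $0\le s<1$, put
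$$
\Psi_{\mathbf w}(s,\theta)=\theta\prod_i\frac{\bigl(1-s(1+\theta w_i)\bigr)^+}{(1-s)(1+\theta w_i)},\qquad
D(\mathbf w)=\sup\Bigl\{s:\ \sup_{\theta\ge1}\Psi_{\mathbf w}(s,\theta)\ge1\Bigr\}.
$$
The function $\Psi_{\mathbf w}$ is non-increasing in $s$, and (1.1) says that $s=0$ belongs to the last set.

**Theorem 1.3.** *Keep the notation of Theorem 1.2. If (1.1) fails, then no $\xi$ satisfies $\hat v_{b_i}(\xi)\ge w_i$ for every $i$. If (1.1) holds, then*
$$
\dim\{\xi:\hat v_{b_i}(\xi)\ge w_i\text{ for all }i\}=\dim\{\xi:\hat v_{b_i}(\xi)=w_i\text{ for all }i\}=D(\mathbf w). \tag{1.2}
$$

For $r$ bases and $w_1=\dots=w_r=w$, the substitution $\theta=\lambda^r$ gives
$$
D(\mathbf w)=\sup_{\lambda>1}\frac{\lambda-1-w\lambda^r}{(\lambda-1)(1+w\lambda^r)},\qquad 0\le w\le\frac{(r-1)^{r-1}}{r^r}.
$$
The case $r=1$ is Theorem BL. For $r=2$ and small $w$, the codimension is asymptotic to $27w/4$, whereas the two separate codimensions add up to about $8w$. Thus the Shmerkin–Wu inequality fails for these sets.

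Both theorems follow from a more general one, in which every long block in every base is prescribed and no coprimality is assumed. For $k\ge2$, let $\Gamma_k$ be the set of positive integers with no prime factor greater than $k$. A *$k$-set* is a non-empty subset of $\Gamma_k$ with at most $k$ elements.

**Definition 1.4.** A *profile* is a real function $m$ on the positive integers with $m(q)\ge\log q$. Its *blocks* are the intervals $B(q)=[\log q,m(q)]$, of length $\ell(q)=m(q)-\log q$. The profile of $\xi$ is
$$
m_\xi(q)=\max\Bigl\{\log q,\ -\log\min_{\gcd(p,q)=1}|\xi-p/q|\Bigr\}.
$$
We write $m\sim m'$ if, for every $k$, the ratio $m(q)/m'(q)$ tends to $1$ as $q\to\infty$ in $\Gamma_k$. We set $E(m)=\{\xi:m_\xi\sim m\}$.

The profile $m$ is *admissible* if, for all $k$ and $\varepsilon>0$, there is $C$ such that every $k$-set $J$ satisfies
$$
\sum_{q\in J}\ell(q)\le\max_{q\in J}m(q)-\log\gcd J+\varepsilon\log\max J+C. \tag{1.3}
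$$
The *density* of $m$ is
$$
\kappa(m)=\sup_k\ \limsup_{t\to\infty}\ \frac1t\ \max_{J\text{ a }k\text{-set}}\ \sum_{q\in J}|B(q)\cap[0,t]| .
$$

**Theorem 1.5.** *The set $E(m)$ is non-empty if, and only if, $m$ is admissible. For every non-empty family $\mathcal M$ of admissible profiles,*
$$
\dim\bigcup_{m\in\mathcal M}E(m)=\sup_{m\in\mathcal M}\bigl(1-\kappa(m)\bigr).
$$

So blocks coming from different bases may overlap, each of them costs its full length, and the only obstruction is a lack of room. For integer bases, Theorem 1.5 plays the part taken in the parametric geometry of numbers by the theorems of Roy [11] and of Das, Fishman, Simmons and Urbański [6].

When $J$ has two elements, (1.3) for $m_\xi$ follows from Liouville's inequality $|p/q-p'/q'|\ge\gcd(q,q')/(qq')$. For larger sets it is stronger. For example, if powers $q_1,q_2,q_3$ of $2,3,5$ are all of order $X$, it gives $\max_i\|q_i\xi\|\gg X^{-1/2-\varepsilon}$, where Liouville's inequality gives only $X^{-1}$. We derive it from the following extension of the product formula.

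**Theorem 1.6.** *Let $S$ be a finite set of places of $\mathbb Q$ containing $\infty$, let $N\ge1$ and let $\varepsilon>0$. There is $c=c(S,N,\varepsilon)>0$ with the following property. Let $x_1,\dots,x_N$ be distinct integers of absolute value at most $X$, where $X\ge1$. For $v\in S$, let $\xi_v\in\mathbb Q_v$, and let $\rho_{j,v}\ge|x_j-\xi_v|_v$ be positive real numbers. Then*
$$
\prod_{v\in S}\frac{\rho_{1,v}\cdots\rho_{N,v}}{\min_j\rho_{j,v}}\ge cX^{-\varepsilon}. \tag{1.4}
$$

The targets $\xi_v$ are arbitrary, and the (ineffective) constant $c$ does not depend on them. The proof combines the Subspace Theorem with an induction adapted from the work of Chen and Zhang [5] on list decoding of folded Reed–Solomon codes. The Subspace Theorem replaces their subspace design property.

Section 2 collects the classical results that we use. Theorems 1.6 and 1.5 are proved in Sections 3 and 4, and Theorems 1.2 and 1.3 in Section 5. Section 6 treats bases with a common factor and a shrinking target problem. The length of an interval $I$ is written $|I|$, and the cardinality of a finite set $J$ is written $\sharp J$.

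## 2. Classical results

Here $S$ is a finite set of places of $\mathbb Q$ containing $\infty$, with the usual absolute values, and $\varepsilon>0$. The Subspace Theorem of Schmidt and Schlickewei [12, 13] contains the following statement.

**Theorem 2.1.** *Let $d\ge2$. For $v\in S$, let $L_{1,v},\dots,L_{d,v}$ be linearly independent linear forms in $d$ variables with rational coefficients. The non-zero $y\in\mathbb Z^d$ with*
$$\prod_{v\in S}\prod_{i=1}^d|L_{i,v}(y)|_v\le(\max_i|y_i|)^{-\varepsilon}$$
*lie in finitely many proper subspaces of $\mathbb Q^d$.*

The next result is a special case of Theorem 2 of Evertse [7].

**Theorem 2.2.** *There is $c=c(S,n,\varepsilon)>0$ such that all integers $x_1,\dots,x_n$ with no vanishing non-empty subsum satisfy*
$$
\prod_{v\in S}\bigl|x_1\cdots x_n(x_1+\dots+x_n)\bigr|_v\ge c\,(\max_j|x_j|)^{-\varepsilon}\prod_{v\in S}\max_j|x_j|_v .
$$

Call a vanishing sum *irreducible* if no proper non-empty subsum vanishes.

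**Lemma 2.3.** *Let $T$ be large in terms of $k$ and $\varepsilon$. Let $h_1a_1+\dots+h_na_n=0$ be irreducible, with $2\le n\le k$, $a_j\in\Gamma_k$, $h_j\in\mathbb Z$ and $X:=\max_j|h_ja_j|\le e^{2T}$. Then*
$$
\gcd(a_1,\dots,a_n)\,|h_1\cdots h_n|\ge Xe^{-\varepsilon T}.
$$

*Proof.* Let $S$ consist of $\infty$ and the primes up to $k$, and put $x_j=h_ja_j$. Theorem 2.2 for $x_1,\dots,x_{n-1}$ and the product formula for the $a_j$ give
$$
\prod_{v\in S}|h_1\cdots h_n|_v\gg X^{1-\varepsilon/4}\prod_{v\in S\setminus\{\infty\}}\max_{j\le n}|x_j|_v .
$$
For finite $v$ we have $\max_j|x_j|_v\ge|\gcd(a_1,\dots,a_n)|_v\,|h_1\cdots h_n|_v$. Inserting this proves the lemma. ∎

Finally, the Fejér kernel $F_H(x)=\sum_{|h|<H}(1-|h|/H)e^{2\pi ihx}$ satisfies
$$
0\le F_H(x)\le\min\Bigl\{H,\frac1{4H\|x\|^2}\Bigr\},\qquad F_H(x)\ge \frac H3\quad\text{if }\|x\|\le\frac1{2H}. \tag{2.1}
$$

## 3. Proof of Theorem 1.6

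We use induction on $N$, the case $N=1$ being trivial. Let $N\ge2$. Suppose that, along some sequence of data, the left-hand side of (1.4) is $o(X^{-\varepsilon})$.

Put $y=(x_j-x_1)_{1\le j\le N}\ne0$. Let $V\subset\mathbb Q^N$ be a subspace of least dimension $d\ge1$ containing $y$ for infinitely many terms of the sequence, and keep only these terms. Then every proper subspace of $V$ contains $y$ for only finitely many terms.

Let $e_j\in V^*$ be the restriction of the $j$-th coordinate. The $e_j$ span $V^*$, and $e_1=0$ by minimality. Choose a flag $0=W_0\subset W_1\subset\dots\subset W_d=V^*$ such that $W_i$ has dimension $i$ and is spanned by some of the $e_j$. Put
$$
P_0=\{j:e_j=0\},\qquad P_i=\{j:e_j\in W_i\setminus W_{i-1}\}\quad(1\le i\le d).
$$
These sets are non-empty and partition $\{1,\dots,N\}$, so each has fewer than $N$ elements.

For $v\in S$, let $j(i,v)$ minimize $\rho_{j,v}$ over $P_i$, and let $i(v)$ minimize $\rho_{j(i,v),v}$ over $i$. After passing to a subsequence, these indices are constant. The induction hypothesis gives
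$$
\prod_{v\in S}\frac{\prod_{j\in P_i}\rho_{j,v}}{\rho_{j(i,v),v}}\gg X^{-\varepsilon/(2N)}\qquad(0\le i\le d). \tag{3.1}
$$

By the choice of the flag, the points $e_{j(0,v)},\dots,e_{j(d,v)}$ are affinely independent. Hence the $d$ forms $e_{j(i,v)}-e_{j(i(v),v)}$, with $i\ne i(v)$, are linearly independent. Their values at $y$ satisfy
$$
|x_{j(i,v)}-x_{j(i(v),v)}|_v\le2\rho_{j(i,v),v}.
$$
Apply Theorem 2.1 in a basis of $V\cap\mathbb Z^N$, or the product formula if $d=1$. For all but finitely many terms, we get
$$
\prod_{v\in S}\frac{\prod_{i=0}^d\rho_{j(i,v),v}}{\min_j\rho_{j,v}}\gg X^{-\varepsilon/2}. \tag{3.2}
$$
The product of (3.2) and the inequalities (3.1) shows that the left-hand side of (1.4) is $\gg X^{-\varepsilon}$. This is a contradiction. ∎

**Corollary 3.1.** *For all $k$ and $\varepsilon>0$, there is $C$ with the following property. If $J$ is a $k$-set and some $\xi$ satisfies $m_\xi(q)\ge\log q+L_q$, with $L_q>0$, for every $q\in J$, then*
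$$
\sum_{q\in J}L_q\le\max_{q\in J}(\log q+L_q)-\log\gcd J+\varepsilon\log\max J+C .
$$

*Proof.* We may assume that $\xi\in[0,1]$. There are reduced, hence distinct, fractions $p_q/q$ with $|\xi-p_q/q|\le e^{-L_q}/q$. Let $\Delta\le(\max J)^k$ be the least common multiple of $J$, and let $S$ consist of $\infty$ and the primes up to $k$. Apply Theorem 1.6 to the integers $\Delta p_q/q$, with $X=2\Delta$ and
$$
\xi_\infty=\Delta\xi,\quad\rho_{q,\infty}=\Delta e^{-L_q}/q,\qquad\xi_v=0,\quad\rho_{q,v}=|\Delta/q|_v\quad(v\ne\infty).
$$
It remains to note that $\prod_v\rho_{q,v}=e^{-L_q}$ and $\prod_v\min_q\rho_{q,v}=\gcd J\cdot\min_q(e^{-L_q}/q)$. ∎

## 4. Proof of Theorem 1.5

### 4.1. Admissible profiles

When checking (1.3), one may discard the elements with $\ell(q)=0$. Thus Corollary 3.1 shows that $m_\xi$ is always admissible. Together with the next lemma, this proves that $E(m)$ is empty unless $m$ is admissible.

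**Lemma 4.1.** *Let $m$ be admissible. Then $\kappa(m)\le1$. If $m'\sim m$, then $m'$ is admissible and $\kappa(m')=\kappa(m)$.*

*Proof.* For a $k$-set $J\subset[1,e^t]$, we deduce from (1.3) that
$$
\sum_{q\in J}|B(q)\cap[0,t]|\le\sum_{q\in J}\ell(q)-\bigl(\max_Jm-t\bigr)^+\le t+\varepsilon t+C .
$$
This gives $\kappa(m)\le1$.

On $\Gamma_k$ we have $m'\le(1+\varepsilon)m+O(1)$. Hence $\min\{m',t\}\le\min\{m,t\}+\varepsilon t+O(1)$, and $\kappa(m')=\kappa(m)$ follows by symmetry.

Put $\Sigma(m)=\sum_Jm-\max_Jm$. Inequality (1.3) bounds $\Sigma(m)$ by a quantity depending only on $J$, which is at most $(k+1)\log\max J+O(1)$ for $\varepsilon\le1$. As $\Sigma$ is homogeneous and non-decreasing in each variable, $\Sigma(m')\le(1+\varepsilon)\Sigma(m)+O(1)$. So $m'$ is admissible. ∎

For a profile $m$, put
$$
Q_k=\{q\in\Gamma_k:\ell(q)\ge2m(q)/k\},\qquad Q_k(t)=\{q\in Q_k:\log q\le2t\}.
$$
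At each scale, only boundedly many of these blocks matter.

**Lemma 4.2.** *Let $m$ be admissible, and fix $k$ and $\varepsilon>0$. Then $\sharp Q_k(t)=O(\log t)$. Moreover, there is $N$ such that, for large $t$, some $J\subset Q_k(t)$ with $\sharp J\le N$ satisfies*
$$\sum_{q\in Q_k(t)\setminus J}m(q)\le\varepsilon t.$$

*Proof.* If $q\in Q_k$ and $B(q)$ meets $[u,2u]$, then $|B(q)\cap[0,4u]|\ge2u/k$. Since $\kappa(m)\le1$, there are fewer than $3k$ such $q$ when $u$ is large. Their number is therefore at most a constant $A$ for all $u\ge1$. This gives the first assertion.

Let $J$ consist of the $q\in Q_k(t)$ with $m(q)>\delta t$. Their blocks meet $[\delta t,2t]$, so $\sharp J$ is bounded in terms of $A$ and $\delta$. Summing over dyadic ranges, the other elements satisfy $\sum m(q)\le2A\delta t+O(1)$. Take $\delta=\varepsilon/(3A)$. ∎

### 4.2. Upper bound

**Proposition 4.3.** *Let $T$ be large in terms of $k$ and $\varepsilon$. Let $J$ be a $k$-set, and let $L_q\le T-\log q$, for $q\in J$, be real numbers. Then the set*
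$$
W=\{\xi\in[0,1]:m_\xi(q)\ge\log q+L_q\text{ for all }q\in J\}
$$
*can be covered by at most $\exp(T-\sum_JL_q+\varepsilon T)$ intervals of length $e^{-T}$.*

*Proof.* Assume that $W$ is non-empty. Put $\eta=\varepsilon/(3k)$ and $J'=\{q\in J:L_q\ge2\eta T\}$. For $q\in J'$, put $H_q=\lfloor e^{L_q-\eta T}\rfloor$.

We claim that there is no non-trivial relation $\sum_{J'}h_qq=0$ in integers with $|h_q|\le H_q$. Otherwise, take an irreducible one, with support $I$, and let $q_0$ maximize $\log q+L_q$ on $I$. Since $\sharp I\ge2$, Lemma 2.3 gives
$$
\log\gcd I+\sum_{I\setminus\{q_0\}}L_q-\eta T\ \ge\ \log\gcd I+\sum_{I\setminus\{q_0\}}\log|h_q|\ \ge\ \log q_0-\eta T/3 .
$$
Since $W$ is non-empty, Corollary 3.1 gives
$$\log\gcd I+\sum_{I\setminus\{q_0\}}L_q\le\log q_0+\eta T/3.$$
These two inequalities are incompatible, which proves the claim.

Consequently $\int_0^1\prod_{J'}F_{H_q}(qx)\,dx=1$. If $x$ is within $e^{-T}$ of $W$, then $\|qx\|\le2e^{-L_q}\le1/(2H_q)$ for $q\in J'$. By (2.1), the set of such $x$ has measure $O(\prod_{J'}3/H_q)$. Hence $W$ meets at most $\exp(T-\sum_JL_q+2k\eta T+O(k))$ intervals of a grid of mesh $e^{-T}$. ∎

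Suppose that $\xi\in[0,1]$ and $\kappa(m_\xi)>\kappa'$. Then, for some $k$ and infinitely many integers $T$, the number $\xi$ lies in a set $W$ as above, where the $L_q$ are non-negative integers with $\sum_JL_q\ge\kappa'T$. For fixed $k$, the number of choices of $J$ and $(L_q)$ is polynomial in $T$. By Proposition 4.3 and the Hausdorff–Cantelli lemma,
$$
\dim\{\xi:\kappa(m_\xi)>\kappa'\}\le1-\kappa'\qquad(\kappa'<1).
$$
As $\kappa(m_\xi)=\kappa(m)$ on $E(m)$, this is the upper bound in Theorem 1.5.

### 4.3. Lower bound

Fix an admissible profile $m$ and write $\kappa=\kappa(m)$. We construct a probability measure on $E(m)$ of dimension at least $1-\kappa$. The blocks may overlap in infinite chains, so we use a Riesz product rather than nested intervals; see [10] for the classical theory of such products. Constants implied by $O(\cdot)$ are absolute in this subsection.

**Selection of the blocks.** Let $k_0$ be a large absolute constant. For $k\ge k_0$, put $\varepsilon_k=k^{-3}$. Let $N_k\ge k$ and $J_k(t)$ be given by Lemma 4.2 for $k$ and $\varepsilon_k$. Choose $t_{k_0}<t_{k_0+1}<\cdots$ so large that the following hold for all $t\ge t_k$.

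- (a) $(1+\sharp Q_k(t))\log(k!\,t)\le\varepsilon_kt$.
- (b) The conclusion of Lemma 4.2 holds, and $\sum_{J_k(t)}|B(q)\cap[0,t]|\le(\kappa+\varepsilon_k)t$.
- (c) For $N_k$-sets contained in $[1,e^{2t}]$, inequality (1.3) holds with $\varepsilon_kt$ in place of its last two terms.
- (d) Lemma 2.3 and Proposition 4.3 apply with the parameters $N_k+1$ and $\varepsilon_k$, and with $T=t$.

Write $k(t)=k$ when $t_k\le t<t_{k+1}$. By (a), we have $t\ge k(t)^3$.

Let $R_q$ be the product of the primes dividing $q$, and put
$$a_q=q/R_q,\qquad n_q=\log a_q,\qquad k_q=k(n_q).$$
Let $Q$ be the set of $q$ such that $n_q\ge t_{k_0}$ and $q\in Q_{k_q}$. For $q\in Q$, we shorten the block slightly and set
$$
\lambda_q=\ell(q)-\frac{m(q)}{k_q}\ge\frac{m(q)}{k_q},\qquad H_q=\lceil e^{\lambda_q}\rceil,\qquad B'_q=[n_q,n_q+\lambda_q].
$$
Define
$$
Q(t)=\{q\in Q:n_q\le t\},\qquad c(t)=\sum_{q\in Q}|B'_q\cap[0,t]|,\qquad f(t)=t-c(t).
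$$

Let $t\ge t_{k_0}$ and $k=k(t)$. Each $q\in Q(t)$ has $R_q\le k!$, so $Q(t)\subset Q_k(t)$. Call $q\in Q(t)$ *major* at $t$ if it belongs to $J_k(t)$, and *minor* otherwise. The minor elements satisfy $\sum m(q)\le\varepsilon_kt$. By (a) and (b),
$$
c(t)\le(\kappa+3\varepsilon_k)t. \tag{4.1}
$$

Let $I$ be a set of major elements, two of which satisfy $m(q)\ge t/2$. We claim that
$$
\log\gcd I+\sum_{q\in I}|B'_q\cap[0,t]|\le t-\frac t{2k}+2\varepsilon_kt. \tag{4.2}
$$
Indeed, let $q_0$ maximize $m$ on $I$. By (c),
$$\log\gcd I+\sum_{I\setminus\{q_0\}}\ell(q)\le\log q_0+\varepsilon_kt.$$
Some $q\ne q_0$ in $I$ has $\lambda_q\le\ell(q)-t/(2k)$. Also $|B'_{q_0}\cap[0,t]|\le t-\log q_0+\varepsilon_kt$. Adding these gives (4.2).

Say that $t$ is *crowded* if two elements of $Q(t)$ satisfy $m(q)\ge t/2$. They are then major, and (4.2), applied to all the major elements, yields
$$
f(t)\ge\frac t{3k(t)}\qquad\text{for crowded }t. \tag{4.3}
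$$
The points lying in two of the intervals $B'_q$ form a closed set of crowded points. The continuous function $f$ is non-decreasing on each complementary interval. In view of (4.3), the minimum
$$
f^*(T)=\min_{t\ge T}f(t)
$$
therefore exists, and it is attained at $T$ or at a crowded point.

**Absence of relations.** Let $[h]$ denote the largest odd divisor of a non-zero integer $h$.

**Lemma 4.4.** *Let $(h_q)_{q\in Q}$ be integers with $|h_q|\le2H_q$ and with finite non-empty support $I$. Put $y=\sum h_qa_q$, $e^t=\max|h_qa_q|$ and $k=k(t)$. Then $y\ne0$ and*
$$
\log|y|+\sum_{q\in I}\log[h_q]\ge t-O(\varepsilon_kt).
$$
*Moreover, $t$ is crowded if $|y|\le e^t/2$.*

*Proof.* We have $I\subset Q(t)$, $\sharp I\le t$ and $|h_qa_q|\le4e^{m(q)}$. In particular, the index of a largest term is major. If $|y|\le e^t/2$, then two terms have size at least $e^t/(2t)$. Hence two elements of $I$ have $m(q)\ge t/2$, which proves the last assertion.

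Let $I'$ be the set of major elements of $I$, and let $z$ be the sum of the other terms. Then $|z|\le e^{3\varepsilon_kt}$ and
$$
(z-y)\cdot1+\sum_{q\in I'}h_qa_q=0. \tag{4.4}
$$

Suppose that $y=0$ for some family, and take one with minimal support. Then (4.4) is irreducible, its first term being omitted if $I=I'$. Lemma 2.3 gives
$$
\log\gcd I'+\sum_{I'}\log|h_q|\ge t-4\varepsilon_kt .
$$
Since $\log|h_q|\le|B'_q\cap[0,t]|+\log4$, this contradicts (4.2) for $k_0$ large.

Hence no such sum vanishes. It follows that (4.4) is always irreducible, because a vanishing proper subsum or its complement would avoid the first term. Move the powers of $2$ from $h_q$ to $a_q$ and apply Lemma 2.3 again. This gives
$$|z-y|\prod_{I'}[h_q]\ge e^{t-\varepsilon_kt}.$$
We conclude by noting that $|z-y|\le2|y|e^{3\varepsilon_kt}$. ∎

**The measure.** By Lemma 4.4, the finite sums $\sum h_qa_q$ with $|h_q|<H_q$ are pairwise distinct. The functions
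$$
\prod_{q\in Q(t)}F_{H_q}\bigl(a_qx-1/R_q\bigr)
$$
are therefore probability densities on $\mathbb R/\mathbb Z$, and each of their Fourier coefficients is eventually constant as $t\to\infty$. Let $\mu$ be their weak limit. Its Fourier coefficients vanish outside the set of these sums, and
$$
\int e^{2\pi ih(a_qx-1/R_q)}\,d\mu(x)=1-|h|/H_q\qquad(q\in Q,\ |h|<H_q). \tag{4.5}
$$

**Lemma 4.5.** *Let $T\ge t_{k_0}$ and $k=k(T)$. Every interval $U$ of length $e^{-T}$ satisfies*
$$\mu(U)\le\exp\bigl(-f^*(T)+O(T/k^2)\bigr).$$

*Proof.* Integrate a translate of $F_{\lfloor e^T\rfloor}$ against $\mu$. This shows that $\mu(U)$ is $O(e^{-T})$ times the number of finitely supported families $(h_q)$ with $|h_q|<H_q$ and $|\sum h_qa_q|\le e^T$.

Let $d_q\ge1$ be the least power of $2$ with $d_qa_q\ge e^T$. Write $h_q=h'_q+h''_q$, where $h'_q$ is obtained by rounding $h_q$ towards $0$ to a multiple of $d_q$.

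We have $h''_q=0$ outside $Q(T)$. For $q\in Q(T)$, the number of possible $h''_q$ is at most $2\min\{H_q,d_q\}\le4\exp|B'_q\cap[0,T]|$. So there are at most $\exp(c(T)+O(\varepsilon_kT))$ families $h''$. Moreover $|\sum h''_qa_q|\le Te^T$, whence $|\sum h'_qa_q|\le2Te^T$.

Let $g$ be the difference of two distinct families $h'$. Put $y=\sum g_qa_q$ and $e^t=\max|g_qa_q|$. Then $t\ge T$ and $|y|\le4Te^T$. For $g_q\ne0$, we have
$$
[g_q]\le\frac{|g_qa_q|}{d_qa_q}\le4\exp|B'_q\cap[T,t]| .
$$
Lemma 4.4 gives
$$
\log|y|\ge f(t)+c(T)-O(\varepsilon_{k(t)}t). \tag{4.6}
$$

If $t>2T$, then $|y|\le e^t/2$, so $t$ is crowded, and (4.3) and (4.6) give $2T\ge t/(4k(t))$. Thus $t\le8k(t)T$ in all cases, and $\varepsilon_{k(t)}t\le8T/k^2$.

The sums $\sum h'_qa_q$ are therefore at mutual distance at least $\exp(f^*(T)+c(T)-O(T/k^2))$. As $f^*(T)+c(T)\le T$, the number of families $h'$ is at most
$$\exp\bigl(T-f^*(T)-c(T)+O(T/k^2)\bigr).$$
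Multiplying the two counts proves the lemma. ∎

By (4.1), Lemma 4.5 and the mass distribution principle [8], every set of full $\mu$-measure has dimension at least $1-\kappa$. It remains to show that $\mu$-almost every point belongs to $E(m)$.

**The prescribed approximations occur.** Let $q\in Q$ and $G=\lceil H_q/n_q^2\rceil$. By (4.5),
$$
\int\Bigl(1-\frac1GF_G(a_qx-1/R_q)\Bigr)d\mu(x)\le\frac{G-1}{H_q}\le n_q^{-2}.
$$
By (2.1), the integrand is non-negative, and it is at least $3/4$ when $\|a_qx-1/R_q\|\ge n_q^2/H_q$. Since $\sharp Q(t)\le t$, the series $\sum_Q n_q^{-2}$ converges. So, for $\mu$-almost every $x$ and all but finitely many $q\in Q$, there is $p\equiv1\pmod{R_q}$ with
$$
|x-p/q|\le n_q^2\,e^{-n_q-\lambda_q}. \tag{4.7}
$$

The fraction $p/q$ is reduced, and the right-hand side is $o(1/q)$ by (a). Hence $x$ is irrational if $Q$ is infinite. If $Q$ is finite, then $\mu$ has a density, and again almost every $x$ is irrational.

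Now let $q\to\infty$ in a fixed $\Gamma_j$, so that $k_q\to\infty$. If $q\in Q$, then (4.7) gives $m_x(q)\ge(1-o(1))m(q)$. If $q\notin Q$, the same holds because $m_x(q)\ge\log q\ge(1-2/k_q)m(q)$.

**No better approximation occurs.** Let $X_L$ be the set of irrational $x\in[0,1]$ satisfying (4.7) for every $q\in Q$ with $q>L$. Fix $L$, $j$ and $\eta\in(0,1)$. Let $r\in\Gamma_j$ be large, and put $T_0=(1+\eta)m(r)$.

Choose $T\ge T_0$ with $f(T)=f^*(T_0)$, where $T=T_0$ or $T$ is crowded. Put $k=k(T)$. Then $f^*(T)=f(T)\le T_0$, and (4.3) gives $T\le3kT_0$. Also $k\to\infty$ as $r\to\infty$.

We apply Proposition 4.3 to the set formed by $r$ and the elements $q\ne r$, $q>L$, that are major at $T$. We take
$$
L_r=\ell(r)+\eta m(r),\qquad L_q=|B'_q\cap[0,T]|-2\log(k!\,T).
$$
The sum of these numbers is at least $c(T)+\eta m(r)-O(\varepsilon_kT)-C_L$, with $C_L$ independent of $r$. By (4.7), the corresponding set $W$ contains every $x\in X_L$ with $m_x(r)\ge T_0$. Proposition 4.3 and Lemma 4.5 now give
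$$
\mu\{x\in X_L:m_x(r)\ge(1+\eta)m(r)\}\le\exp\bigl(-\eta m(r)+O(T/k^2)+C_L\bigr).
$$

Since $T/k^2\le6m(r)/k$, this is at most $r^{-\eta/2}$ for large $r$. The series $\sum_{r\in\Gamma_j}r^{-\eta/2}$ converges. We apply the Borel–Cantelli lemma for all $L$, $j$ and rational $\eta$, and obtain $m_x\sim m$ for $\mu$-almost every $x$. This completes the proof of Theorem 1.5. ∎

## 5. Proof of Theorems 1.2 and 1.3

Let $\nu_b(q)\ge\log q$ be the least value of $n\log b$ with $n\ge1$ and $q\mid b^n$, and put $\nu_b(q)=\infty$ if there is none. Since $-\log\|b^n\xi\|=\max_{q\mid b^n}m_\xi(q)-n\log b$, we have
$$
\hat v_b(\xi)=\liminf_{t\to\infty}\frac{M_b(t)}t,\qquad M_b(t)=\max\{m(q)-\nu_b(q):\nu_b(q)\le t\}, \tag{5.1}
$$
for $m=m_\xi$. If $m'\ge(1-\varepsilon)m-C$ on the divisors of the powers of $b$, then the corresponding functions satisfy $M'_b(t)\ge(1-\varepsilon)M_b(t)-\varepsilon t-C$. So (5.1) holds for every $m\sim m_\xi$.

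The case $\mathbf w=0$ follows from the profile $m(q)=\log q$. From now on we assume that $\mathbf w\ne0$.

### 5.1. Upper bound

**Proposition 5.1.** *Let $b_1,\dots,b_r$ be pairwise coprime, let $0<u_i<\hat v_{b_i}(\xi)$ for $1\le i\le r$, and put $s=1-\kappa(m_\xi)$. Then $0\le s<1$. If $s>0$ or $r\ge2$, there is $\theta\ge1$ with $\Psi_{\mathbf u}(s,\theta)\ge1$.*

*Proof.* Take $m=m_\xi$. The step function $M_{b_i}$ is non-decreasing and exceeds $u_it$ for large $t$. Let $\tau_{i,1}<\tau_{i,2}<\cdots$ be its jump points beyond some large value. Choose $q_{i,j}>1$ with
$$\nu_{b_i}(q_{i,j})=\tau_{i,j},\qquad m(q_{i,j})=\tau_{i,j}+M_{b_i}(\tau_{i,j}).$$
Then $m(q_{i,j})$ is strictly increasing in $j$, and
$$
\ell(q_{i,j})\ge M_{b_i}(\tau_{i,j})\ge u_i\tau_{i,j+1}\ge u_i\max\{\log q_{i,j},\log q_{i,j+1}\}. \tag{5.2}
$$
So all the $q_{i,j}$ lie in one set $Q_k$, and $s<1$.

By coprimality, the $q_{i,j}$ are distinct. Arrange them as $q_1,q_2,\dots$ so that $m_n=m(q_n)$ is non-decreasing, and let $i(n)$ be the index of the base to which $q_n$ belongs. Put
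$$
A=\frac s{1-s},\qquad y_n=\log q_n,\qquad x_n=\sum_{j\le n}\ell(q_j),\qquad z_n=u_{i(n)}y_n,\qquad P_n=\sum_{j\le n}z_j .
$$

We first show that
$$
y_n\ge(1-o(1))(Ax_n+x_{n-1}). \tag{5.3}
$$
Lemma 4.2 with $t=m_n$ gives $x_n\le(1-s+o(1))m_n$. As $y_n=m_n-x_n+x_{n-1}$, this proves (5.3) when $s>0$.

When $s=0$, use Lemma 4.2 with $t=m_{n-1}$. Apply (1.3) to $q_n$ and those of $q_1,\dots,q_{n-1}$ that lie in the resulting set $J$. This gives
$$x_{n-1}\le(1+\varepsilon)y_n+2\varepsilon m_{n-1}+O(1).$$
Since $m_{n-1}\le kx_{n-1}$, we again get (5.3).

For large $n$, let $n_1<\dots<n_r$ be the first indices after $n$ belonging to each of the $r$ bases, so that $n_1=n+1$. By (5.2), we have $\ell(q_j)\ge z_{j'}$, where $j'$ is the next index with $i(j')=i(j)$. Summing over $j\le n$ yields
$$
x_n+O(1)\ge P_n+z_{n_1}+\dots+z_{n_r}. \tag{5.4}
$$

Hence $\theta:=\liminf x_n/P_n\ge1$. Fix $0<\theta'<\theta$. By (5.3), for large $n$,
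$$
P_n-P_{n-1}=z_n\ge\theta'u_{i(n)}(AP_n+P_{n-1}). \tag{5.5}
$$

The number $\theta$ is finite. Indeed, if $s>0$, then (5.5) forces $\theta'Au_i<1$ for every $i$. If $r\ge2$, put $u=\min_i u_i$. Then (5.3), (5.4) and (5.5) give
$$
(1+o(1))\,y_{n+1}\ge z_{n_2}\ge\theta'uz_{n+1}\ge\theta'u^2y_{n+1},
$$
so that $\theta'\le u^{-2}$.

Put $\gamma_i=(1-A\theta'u_i)^+/(1+\theta'u_i)$. Then (5.5) implies
$$(1-\gamma_{i(n)})P_{n-1}\le\gamma_{i(n)}z_n.$$
Let $Z_a=P_n+z_{n_1}+\dots+z_{n_a}$ for $0\le a\le r$. Since $Z_{a-1}\le P_{n_a-1}$, we get $Z_{a-1}\le\gamma_{i(n_a)}Z_a$. With (5.4), this gives
$$P_n\le\gamma_1\cdots\gamma_r\,(x_n+O(1)).$$
Hence $\theta\gamma_1\cdots\gamma_r\ge1$. Letting $\theta'\to\theta$, we obtain $\Psi_{\mathbf u}(s,\theta)\ge1$. ∎

Now suppose that $\hat v_{b_i}(\xi)\ge w_i$ for all $i$, and put $s=1-\kappa(m_\xi)$. We claim that $\sup_\theta\Psi_{\mathbf w}(s,\theta)\ge1$. Indices with $w_i=0$ contribute a factor $1$ and may be ignored.

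If $s=0$ and only one index $i$ remains, the supremum is $1/w_i\ge1$. Otherwise, approximate $\mathbf w$ from below by an increasing sequence of finitely supported families $\mathbf u$ to which Proposition 5.1 applies. The sets $\{\theta\ge1:\Psi_{\mathbf u}(s,\theta)\ge1\}$ are non-empty, compact and nested. A common point satisfies $\Psi_{\mathbf w}(s,\theta)\ge1$, which proves the claim.

Thus (1.1) holds and $1-\kappa(m_\xi)\le D(\mathbf w)$. By Theorem 1.5, both dimensions in (1.2) are at most $D(\mathbf w)$.

### 5.2. Lower bound

Let $s\in[0,1)$ satisfy $\sup_\theta\Psi_{\mathbf w}(s,\theta)\ge1$. By Theorem 1.5, it suffices to find an admissible profile with $\kappa(m)\le1-s$ for which (5.1) gives $\hat v_{b_i}=w_i$ for every $i$. Any profile whose blocks have disjoint interiors is admissible, because $\gcd J\le\min J$.

If $s>0$ or two of the $w_i$ are positive, then $\Psi_{\mathbf w}(s,\cdot)$ is upper semicontinuous and tends to $0$ at infinity, so it attains its supremum. Otherwise it equals $\theta/(1+\theta w_i)$ for the one positive $w_i$. Hence some $\theta$ satisfies $\Psi_{\mathbf w}(s,\theta)\ge1$, except when $s=0$, one $w_i$ equals $1$, and the others vanish. In that case, take $m(b_i^{j!})=(j+1)!\log b_i$ for $j\ge1$, and $m(q)=\log q$ elsewhere.

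In the remaining cases, fix such a $\theta$, which is necessarily greater than $1$. Let $\gamma_i$ be the $i$-th factor of the product defining $\Psi_{\mathbf w}(s,\theta)$. Put $G_0=1$ and $G_i=(\gamma_1\cdots\gamma_i)^{-1}\le\theta$. The intervals $[\theta^jG_{i-1},\theta^jG_i]$, with $j\ge1$, have disjoint interiors.

Since $(1-s)(1-\gamma_i)=\theta w_i/(1+\theta w_i)$, the final portion of relative length $1-s$ of such an interval is
$$
[\alpha_{i,j},(1+\theta w_i)\alpha_{i,j}],\qquad\alpha_{i,j}=\frac{\theta^jG_i}{1+\theta w_i}.
$$
Let $q_{i,j}$ be the least power of $b_i$ with $\log q_{i,j}\ge\alpha_{i,j}$. Set $m(q_{i,j})=\theta^jG_i$ whenever this number exceeds $\log q_{i,j}$, and set $m(q)=\log q$ elsewhere.

The non-trivial blocks lie in distinct final portions. Hence $m$ is admissible and $\kappa(m)\le1-s$. By coprimality, the only divisors of a power of $b_i$ that can have a non-trivial block are the $q_{i,j}$. Therefore, for fixed $i$ and $\log q_{i,j}\le t<\log q_{i,j+1}$,
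$$
M_{b_i}(t)=\theta w_i\alpha_{i,j}+O(1)=w_i\log q_{i,j+1}+O(1).
$$
So (5.1) gives $\hat v_{b_i}=w_i$ on $E(m)$. Theorems 1.2 and 1.3 are proved. ∎

## 6. Two further applications

Coprimality cannot be dropped from Theorem 1.2. For instance, $\xi=\sum_{j\ge1}2^{-j!}$ has $\hat v_2(\xi)=1$ and $\hat v_{10}(\xi)\ge\log2/\log10$, because one fraction serves both bases. Such sharing has no effect on level sets of large dimension.

For a prime $p$, put $\pi_p(b)=-\log|b|_p/\log b$. For pairwise multiplicatively independent bases $b_1,\dots,b_r$, put
$$
\sigma=\max_{i\ne j}\sum_p\min\{\pi_p(b_i),\pi_p(b_j)\}<1 .
$$
For the bases $2$ and $10$, we have $\sigma=\log2/\log10$.

**Theorem 6.1.** *Let $b_1,\dots,b_r$ be pairwise multiplicatively independent. If (1.1) holds and $D(\mathbf w)>\sigma$, then (1.2) holds.*

*Proof.* Comparing $p$-adic valuations gives
$$
\log q\le\sigma\max\{\nu_{b_i}(q),\nu_{b_j}(q)\}\qquad(i\ne j) \tag{6.1}
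$$
whenever this maximum is finite.

For the upper bound, Theorem 1.5 allows us to assume that $1-\kappa(m_\xi)>\sigma$. Coprimality was used in Subsection 5.1 only to make the $q_{i,j}$ distinct. By (6.1), an integer $q$ occurring there for two bases satisfies $\ell(q)\ge(1-\sigma)m_\xi(q)$. Since $\kappa(m_\xi)<1-\sigma$, there are only finitely many such $q$, and we start the sequences after them.

For the lower bound, use the profile of Subsection 5.2 with $\sigma<s<D(\mathbf w)$. As $s(1+\theta w_i)<1$, inequality (6.1) gives
$$m(q_{i,j})\le s^{-1}\log q_{i,j}\le\nu_{b_{i'}}(q_{i,j})\qquad(i'\ne i).$$
Hence $q_{i,j}$ does not affect $M_{b_{i'}}$, and the computation of the exponents is unchanged. ∎

We end with a problem in which blocks are forced to overlap for large $\tau$. As far as we know, it was first considered by Li, Liao, Velani and Zorin, who announced in lectures a dimension formula resting in part on the $abc$ conjecture. Theorem 1.5 gives the answer unconditionally.

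**Theorem 6.2.** *For $0<\tau<1$, the set of $\xi$ such that $\max\{\|2^n\xi\|,\|3^n\xi\|\}<3^{-\tau n}$ for infinitely many $n$ has dimension $(1-\tau)/(1+\tau)$.*

*Proof.* For each large such $n$, the profile $m_\xi$ has two blocks with distinct denominators, each meeting $[0,(1+\tau)n\log3]$ in length at least $\tau n\log3$. So $\kappa(m_\xi)\ge2\tau/(1+\tau)$, and Theorem 1.5 gives the upper bound.

Conversely, let $\tau<\tau'<1$. Put $\ell(2^n)=\ell(3^n)=\tau'n\log3$ when $n$ is a factorial, and $\ell(q)=0$ elsewhere. The blocks preceding those of index $n$ have total length $o(n)$, and $2\tau'\le1+\tau'$. Hence this profile is admissible. Evaluating at the right endpoints of the blocks, and using $2\log2>\log3$, we find $\kappa(m)=2\tau'/(1+\tau')$. The set in the statement contains $E(m)$, so the lower bound follows on letting $\tau'\to\tau$. ∎
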